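\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bT}{{}^bT}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Claim}[Lemma]{Claim}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{noTitle}[Lemma]{}
\numberwithin{equation}{section}

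\begin{document}
\title[Zariski-type structures on almost complex manifolds]{Holomorphic shadows and Zariski-type structures on arbitrary almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessler proved that the holomorphic shadows in the powers of an almost complex manifold $(X,J)$ form a Zariski-type structure, provided that all J-holomorphic maps from complex manifolds to $X$ factor locally through curves. We prove this for every smooth $J$.

We also drop the integrability of the manifolds that cast the shadows. This extends Zilber's theorem on compact complex manifolds to all compact almost complex manifolds. Both structures are pre-smooth.

The main step is a local uniformization theorem for the zeros of solutions of $\db u=Au+B\bar u$ on a smooth almost complex manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J)$ be an almost complex manifold, so that the tangent spaces of $X$ are complex vector spaces. When $J$ is not integrable, $X$ may have no non-constant holomorphic functions, even locally, and subvarieties cannot be defined in the usual way. Kessler \cite{Kessler} proposed to work with images instead. She called the image of a compact complex manifold under a J-holomorphic map a \emph{holomorphic shadow}.

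A test for such a notion is provided by the \emph{Zariski-type structures} of Hrushovski and Zilber \cite{HZ}, \cite{Zilber}. Their axioms ask for Noetherian topologies on the powers $X^n$, closed projections, and a dimension theory like that of algebraic varieties. Zilber proved that the analytic subsets of the powers of a compact complex manifold pass this test. The main theorem of \cite{Kessler} says that holomorphic shadows, together with diagonals, pass it when $J\in\mathcal J_{sp}$, that is, when every J-holomorphic map from a complex manifold to $X$ factors locally through a curve. The shadows in $X$ are then finite unions of curves and points. The hypothesis is used to obtain the ``pulling back diagonals property'': the set where two J-holomorphic maps from a compact complex manifold agree is analytic.

In this paper we remove the hypothesis on $J$, and we prove in addition that the structure is pre-smooth. We then remove integrability altogether. We define \emph{subvarieties} of any smooth almost complex manifold. They include the images of all compact almost complex manifolds, and in a complex manifold they are exactly the analytic sets. We show that the compact subvarieties also give a pre-smooth Zariski-type structure. No genericity, real analyticity, taming form or bound on the dimension is assumed.

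Wan \cite{Wan} worked towards such an extension of Zilber's theorem, mainly in the real analytic setting. For smooth $J$ the closest results are those of Zhang. He showed that the preimage of an almost complex hypersurface in a compact connected four-manifold, if it is a proper subset, supports a J-holomorphic curve \cite{Zhang1}, and he proved a proper mapping theorem when the domain or the target has real dimension four \cite{Zhang2}. The case of a complex target is in \cite{CZ}. Higher dimensions and general excess intersections are left open in these papers. On $\CC^n$, Gong and Rosay \cite{GR} proved that a scalar solution of $|\db u|\le C|u|$ has an analytic zero set, and asked about vector-valued solutions. Pali \cite{Pali} treated smooth systems $\db u=Au$ under a finite resolution hypothesis. We obtain analyticity for all systems $\db u=Au+B\bar u$ with smooth coefficients.

Our method adapts resolution by weighted blow-ups, due to Abramovich, Temkin and W{\l}odarczyk \cite{ATW2} and McQuillan \cite{McQ}, in the logarithmic form of \cite{ATW1}, \cite{Quek}. A smooth $J$ need not lift to a complex blow-up, so we use polar coordinates and Melrose's $b$-tangent bundle \cite{Melrose}. Unique continuation plays the part that quasianalyticity plays in \cite{BM}, \cite{RSW}. For the dimension axioms we use White's $(m,h)$-sets \cite{White}.

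Section \ref{sec:def} contains the definitions and the statements. In Section \ref{sec:unif} we prove local uniformization, and in Section \ref{sec:geom} we derive the geometry of subvarieties from it. In Section \ref{sec:zar} we recall the axioms and verify them.

\section{Almost complex manifolds, shadows and subvarieties}\label{sec:def}

\subsection*{Almost complex manifolds and Cauchy--Riemann systems}
Manifolds are second countable, and smooth means $C^\infty$. Submanifolds are embedded but need not be closed. Dimensions and ranks are complex unless called real. For a complex function $g$ we put $\db g=\frac12(dg+\ii\,dg\circ J)$, so that
\begin{equation}\label{conj}
\db\bar g=d\bar g-\overline{\db g}.
\end{equation}
A \emph{CR system} is a finite tuple $u=(u_\alpha)$ of smooth complex functions with
\begin{equation}\label{CR}
\db u=Au+B\bar u,
\end{equation}
where $A$ and $B$ are matrices of smooth $1$-forms. The use of minors in the next claim follows \cite{Zhang1}, \cite{Zhang2}.

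\begin{Claim}\label{systems}
\begin{enumerate}
\item Near each of its points, an almost complex submanifold of codimension $c$ is the zero set of a CR system with $c$ components.
\item The set where a J-holomorphic map $f$ has rank less than $p$ is locally the zero set of a CR system.
\end{enumerate}
\end{Claim}

\begin{proof}
(1) Take real defining functions $g_1,\dots,g_{2c}$, and smooth $b_{ij}$ such that the forms $\sum_j b_{ij}dg_j$ frame the $(1,0)$-part of the conormal bundle. The functions $u_i=\sum_jb_{ij}g_j$ and their conjugates generate the ideal of the submanifold, and $\db u_i$ vanishes at its points.

(2) Write $f^*\eta^I=\sum_K M^I_K\vartheta^K$ in local frames of $(p,0)$-forms. The set in question is $\{M=0\}$. Since $f^*$ preserves types, the $(p,1)$-part of $df^*\eta^I=f^*d\eta^I$ expresses $\db M$ linearly in terms of $M$.
\end{proof}

\subsection*{Models}
Consider the manifold with corners
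\[
W=\prod_{j=1}^k\bigl([0,\epsilon_j)\times S^1\bigr)\times V,
\]
where $V$ is a connected open neighbourhood of $0$ in $\R^{2(n-k)}$. Its coordinates are $(r_j,\theta_j)$ and $s=(s_i)$. We call $x_j=r_je^{\ii\theta_j}$ the \emph{polar coordinates}. The \emph{interior} is $W^\circ=\{r_1\cdots r_k\neq0\}$, and the \emph{centre} is the torus $T=\{r=0,\ s=0\}$. Let $\cE=C^\infty(W,\CC)$. Let $\Omega$ be the $\cE$-module generated by the $dx_j,d\bar x_j,ds_i$, or equivalently by the $dr_j,r_jd\theta_j,ds_i$.

\begin{Definition}
A \emph{model} of dimension $n$ is such a $W$ with an almost complex structure on $W^\circ$ for which all the forms $\db x_j/x_j$ and $\db s_i$ belong to $\Omega$. A map from $W$ is \emph{J-holomorphic} if it is smooth on $W$ and J-holomorphic on $W^\circ$. A \emph{CR system} on $W$ is a tuple in $\cE$ satisfying \eqref{CR} with the entries of $A$ and $B$ in $\Omega$.
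\end{Definition}

A model with $k=0$ is just a coordinate patch of an almost complex manifold. Products of models are models.

\begin{noTitle}\label{basic}
Let $\bT W$ be the real vector bundle with frame $r_j\partial_{r_j},\partial_{\theta_j},\partial_{s_i}$. We call the $\cE$-combinations of these fields \emph{logarithmic}. By the definition and \eqref{conj}, $J$ extends to a smooth automorphism of $\bT W$, it preserves $\Omega$, and
\begin{equation}\label{radial}
J(r_j\partial_{r_j})=\partial_{\theta_j}+r_j\cdot(\text{a logarithmic field}).
\end{equation}
Call $g\in\cE$ \emph{admissible} if $dg\in\Omega$. This means that $\partial_{\theta_j}g=0$ on $\{r_j=0\}$ for each $j$, and by \eqref{radial} it is equivalent to $\db g\in\Omega$. Admissible functions are constant on $T$. The components of a CR system are admissible. By \eqref{radial}, a J-holomorphic map $W\to X$ pulls smooth functions back to admissible ones. Hence it pulls CR systems back to CR systems.

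We write $\hat g\in\CC[[s]]$ for the Taylor series at $s=0$ of $g|_{r=\theta=0}$. A logarithmic field $\xi$ gives a derivation $\hat\xi=\sum\widehat{\xi s_i}\,\partial_{s_i}$, and $\widehat{\xi g}=\hat\xi\hat g$ when $g$ is admissible.
\end{noTitle}

\begin{noTitle}\label{faces}
For $I\subset\{1,\dots,k\}$, the \emph{face} $W_I=\{r_j=\theta_j=0 \text{ for } j\in I\}$ is a model of dimension $n-|I|$. Indeed, along $W_I$ the span of the $r_j\partial_{r_j},\partial_{\theta_j}$, $j\in I$, is $J$-invariant by \eqref{radial}, and the quotient is $\bT W_I$. Restriction to $W_I$ commutes with $\db$ on admissible functions and on $\log x_j$, $j\notin I$. So a J-holomorphic map $\phi\colon W\to X$ is J-holomorphic on each face, and $\phi(W)=\bigcup_I\phi(W_I^\circ)$.

We may shrink a model about its centre. We may \emph{recentre} it at any point $q$: we keep as polar those $x_j$ that vanish at $q$, add the real and imaginary parts of the others to the $s_i$, and translate. Finally, near $T$ we may replace the $s_i$ by real admissible functions $s_i'$ that vanish on $T$ and have $\partial s'/\partial s$ invertible there. This changes neither $\Omega$ nor the logarithmic fields.
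\end{noTitle}

\subsection*{Subvarieties and holomorphic shadows}

\begin{Definition}\label{subv}
A closed subset $S$ of an almost complex manifold $X$ is a \emph{subvariety} if every compact subset of $S$ is covered by finitely many sets $\phi(K)$, where $\phi\colon W\to X$ is a J-holomorphic map from a model, $\phi(W)\subset S$, and $K\subset W$ is compact.
\end{Definition}

For any $E\subset X$, let $\dim E$ be the least $d$ such that countably many almost complex submanifolds of dimension at most $d$ cover $E$; put $\dim\emptyset=-\infty$. For a subvariety this will turn out to be half the Hausdorff dimension. A subvariety $S$ is \emph{pure} of dimension $d$ if it has a dense open subset $C$ that is an almost complex submanifold of dimension $d$, with $\dim(S\smallsetminus C)<d$. It is \emph{prime} if $C$ can be taken connected and nonempty.

\begin{Theorem}\label{geom}
\begin{enumerate}
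\item Closed almost complex submanifolds and zero sets of CR systems are subvarieties. Subvarieties are preserved by finite unions, intersections and products, by J-holomorphic preimages, and by images under J-holomorphic maps that are proper on them.
\item Every subvariety is a locally finite union of prime ones. A proper subvariety of a prime subvariety has smaller dimension.
\item The subvarieties of a complex manifold are its closed complex analytic subsets.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{diag}
On a complex manifold, the zero set of a CR system is complex analytic. So is the set where two J-holomorphic maps to any almost complex manifold agree.
\end{Corollary}

By (1), the image of a compact almost complex manifold under a J-holomorphic map is a compact subvariety. This applies in particular to holomorphic shadows. (The domain may have several components, of different dimensions.)

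The following structure is that of \cite{Kessler}.

\begin{Definition}
Let $\cH$ be a collection of subsets of the powers of $X$, including the one-point set $X^0$. A \emph{basic set} is a set
\[
\{p\in X^n\mid (p_i)_{i\in I}\in S,\ \ p_i=p_j\text{ whenever }i\sim j\},
\]
where $I\subset\{1,\dots,n\}$, $S\in\cH$, and $\sim$ is an equivalence relation on the complement of $I$. We denote by $\cS_{(X,J,\cH)}$ the collection of finite unions of basic sets.
\end{Definition}

\begin{Theorem}\label{main}
Let $(X,J)$ be any connected almost complex manifold. Let $\cH$ be either
\begin{itemize}
\item[(a)] the collection of holomorphic shadows in the powers of $X$, or
\item[(b)] the collection of compact subvarieties of the powers of $X$.
\end{itemize}
Then $(X,\cS_{(X,J,\cH)},\dim)$ is a Zariski-type structure with the essential uncountability (EU) and pre-smoothness (PS) properties.
\end{Theorem}

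Kessler's theorem is case (a) for $J\in\mathcal J_{sp}$, without (PS). For compact $X$, the closed sets in case (b) are all the subvarieties of the $X^n$. If $J$ is moreover integrable, this is Zilber's theorem.

\section{Local uniformization}\label{sec:unif}

{\bf Notation:}
An \emph{ultrasequence} is a family $(p_\nu)$ indexed by a set carrying an ultrafilter. Limits and the words ``almost all'' refer to this ultrafilter, and the terms need only be defined for almost all $\nu$. The reader may think of a sequence from which we freely extract subsequences.

\begin{Theorem}\label{unif}
Let $u\not\equiv0$ be a CR system on a model $W$. Let $p_\nu\in W^\circ$ be an ultrasequence of zeros of $u$ that converges in $W$. Then there are a model $W'$ with $\dim W'<\dim W$, a J-holomorphic map $\sigma\colon W'\to W$ sending interior to interior, and points $p'_\nu\in W'^\circ$ converging in $W'$, such that $u\circ\sigma=0$ and $\sigma(p'_\nu)=p_\nu$.
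\end{Theorem}

\subsection*{Unique continuation}
We use two classical tools. The first is the similarity principle \cite[Lemma 2.1]{GR}. If a vector function $h$ on a closed disc satisfies $|\partial_{\bar\zeta}h|\le\varepsilon|h|$ with $\varepsilon$ small, then $(\Id+g)h$ is holomorphic for some continuous matrix function $g$ with $|g|\le C\varepsilon$.

The second is the construction of small discs \cite{NW}. Let $J$ be defined on a ball about $0$. Relative to the constant structure $J(0)$, the equation for discs is $\partial_{\bar\zeta}\gamma+Q(\gamma)\partial_\zeta\gamma=0$, with $Q(0)=0$. It says that $\Phi(\gamma)=\gamma+P(Q(\gamma)\partial_\zeta\gamma)$ is holomorphic, where $P$ is the Cauchy--Green operator normalized by $Pg(0)=0$. After a dilation, $\Phi$ is $C^1$-close to the identity on a ball of $C^{1,1/2}$. This has two consequences.
\begin{itemize}
\item[(D1)] The J-holomorphic discs centred at $0$ cover a neighbourhood of $0$.
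\item[(D2)] Let $J$ vary in a compact family, and let a fixed linear disc $\gamma_0$ solve the equation up to an error $E$ of small $C^1$ norm $\varepsilon$. Then there is a J-holomorphic disc $\gamma$ on $\{|\zeta|\le\delta\}$ with $\gamma(0)=0$ and $\|\gamma-\gamma_0\|_{C^1}\le C\varepsilon$, namely $\Phi^{-1}(\Phi(\gamma_0)-PE)$. The constants $\delta\le\frac12$ and $C$ are uniform.
\end{itemize}

For $\xi\in\bT W$ put $\|\xi\|=\sum|dx_j(\xi)|+\sum|ds_i(\xi)|$. We consider smooth vector functions $U$ on a model $W$ that satisfy
\begin{equation}\label{ineq}
|\db U(\xi)|\le C\,|U|\,\|\xi\|,\qquad C\text{ locally bounded on }W.
\end{equation}
CR systems are examples. By \eqref{radial}, such a $U$ is admissible. The inequality passes to the faces of $W$, and to every quotient $U/x^\beta$ that is smooth.

\begin{Lemma}\label{UC}
Let $U\not\equiv0$ satisfy \eqref{ineq}.
\begin{enumerate}
\item $U$ is not flat at any point of $W^\circ$.
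\item For each $j$, $U$ vanishes to a finite order $\lambda_j\ge0$ along $\{r_j=0\}$. The Taylor series $\sum_\beta U_\beta(\theta,s)r^\beta$ of $U$ along $\{r=0\}$ has a nonzero term with $\beta_j=\lambda_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $U$ is flat at $p\in W^\circ$, the similarity principle shows that it vanishes on each disc centred at $p$. By (D1) it vanishes near $p$. So the flat points form an open and closed subset of the connected set $W^\circ$.

(2) Suppose that $U$ is flat along $\{r_j=0\}$. After recentring and rescaling $s$, we may assume that $k=1$ and $V\supset\{|s|\le3\}$. Put
\[
\ell=-\log r,\qquad \varphi=(1-|s|^2)\ell-\sqrt\ell,\qquad \Psi_\tau=\log|U|+\tau\varphi\quad(\tau\ge1).
\]
Let $q=(x_0,s_0)$, with $r_0=|x_0|>0$ small and $|s_0|\le2$. In the coordinates $(\zeta,z)\mapsto(x_0e^\zeta,s_0+z)$, the structure $J$ depends smoothly on $(r_0,\theta_0,s_0)$ up to $r_0=0$. By \eqref{radial}, the disc $\gamma_0(\zeta)=(\zeta,0)$ is J-holomorphic up to an error $O(r_0)$. Let $\gamma$ be the disc centred at $q$ given by (D2). Its tangent vectors have $\|\cdot\|=O(r_0)$. By the similarity principle, the mean of $\log|U\circ\gamma|$ over $|\zeta|=\delta$ is therefore at least $\log|U(q)|-Cr_0$. The mean of $\varphi\circ\gamma_0$ is at least $\varphi(q)+c\ell_0^{-3/2}$, where $\ell_0=-\log r_0$ and $c>0$, by the convexity of $-\sqrt\ell$. Also $\varphi\circ\gamma-\varphi\circ\gamma_0=O(r_0\ell_0)$. So the mean of $\Psi_\tau\circ\gamma$ is at least
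\[
\Psi_\tau(q)+\tau\bigl(c\ell_0^{-3/2}-Cr_0\ell_0\bigr)-Cr_0 .
\]
This exceeds $\Psi_\tau(q)$ if $U(q)\ne0$ and $r_0\le r_*$, where $r_*$ is small and independent of $\tau$.

Let $\Sigma=\{0<r\le r_*,\ |s|\le2\}$. By flatness, $\Psi_\tau\to-\infty$ uniformly on $\Sigma$ as $r\to0$. So $\Psi_\tau$ attains a maximum at some $q\in\Sigma$, and $U(q)\neq0$ by (1). The disc centred at $q$ must leave $\Sigma$. Hence $r_0\ge r_*/2$ or $|s_0|\ge1$, and in both cases $\varphi(q)\le c_*:=\log(2/r_*)$. Thus
\[
\log|U|\le\sup\nolimits_\Sigma\log|U|+\tau(c_*-\varphi)\quad\text{on }\Sigma .
\]
Letting $\tau\to\infty$, we get $U=0$ on $\Sigma\cap\{\varphi>c_*\}$. This set has interior points, which contradicts (1).

So $\lambda_j$ is finite. The restriction of $U/x_j^{\lambda_j}$ to the face $W_{\{j\}}$ is a nonzero solution of \eqref{ineq}. By induction on $k$, its Taylor series in the remaining $r_i$ is nonzero. This is the last assertion.
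\end{proof}

\subsection*{Monomial substitutions}
Let $x(\nu)\in(\CC^*)^k$ be an ultrasequence tending to $0$. Let $\mathcal C\subset\R^k_{\ge0}$ be a rational polyhedral cone of real dimension $k$ containing almost all the vectors $(-\log|x_j(\nu)|)_j$. It is a finite union of cones spanned by bases of $\Z^k$ \cite[Section 2.6]{Fulton}, and one of these contains almost all the vectors. The dual basis gives Laurent monomials $x'_1,\dots,x'_k$ in $x$ with $|x'_j(\nu)|\le1$. If $\beta\in\Z^k$ is nonnegative on $\mathcal C$, then $x^\beta$ is a monomial in $x'$, with nonnegative exponents. In particular each $x_j$ is.

Say $x'_j(\nu)\to0$ exactly for $j\le k'$. We take $x'_1,\dots,x'_{k'}$ as the new polar coordinates, and add to the $s_i$ the real and imaginary parts of $x'_j-\lim x'_j(\nu)$, $j>k'$. We call this operation a \emph{monomial substitution}. We allow it to be preceded by the covering $x_j\mapsto x_j^e$, with any lift of the ultrasequence.

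A monomial substitution maps $\Omega$ into the new module $\Omega'$, and $\log x'_j$ is a rational combination of the $\log x_i$. It therefore turns a model into a model, preserves \eqref{ineq}, and lifts logarithmic fields to logarithmic fields.

\begin{Lemma}\label{mono}
Let $U\not\equiv0$ satisfy \eqref{ineq}, let $x(\nu)\to0$, and let $e$ be a positive integer. After a monomial substitution, $U=m^eU^\flat$, where $m$ is a monomial in the polar coordinates, $U^\flat$ is smooth, and $\widehat{U^\flat}\neq0$.
\end{Lemma}

\begin{proof}
If $k=0$, take $m=1$ and use Lemma \ref{UC}(1). Otherwise, first pull back by $x_j\mapsto x_j^e$. Then $\mathcal B=\{\beta\mid U_\beta\not\equiv0\}$ lies in $e\N^k$, and it is nonempty by Lemma \ref{UC}(2). It has finitely many minimal elements $\mu$ for the product order. The cones
\[
\mathcal C_\mu=\{\ell\in\R^k_{\ge0}\mid\langle\beta-\mu,\ell\rangle\ge0\text{ for all }\beta\in\mathcal B\}
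\]
are rational polyhedral, and those of full dimension cover $\R^k_{\ge0}$. We use one of these for the substitution, and write $x^\mu=x'^{\mu'}$.

Each $x_j$ is divisible by one of $x'_1,\dots,x'_{k'}$, since $x_j(\nu)\to0$. So the substitution is defined on a larger model $\widetilde W$ in which all the $x'_j$ are polar, with $r'_j$ small for $j\le k'$ and $r'_j<2$ for $j>k'$. On $\widetilde W$, the Taylor series of $U$ along $\{r'=0\}$ is obtained by substituting in the old one, and distinct exponents remain distinct. Hence the coefficient of $r'^{\mu'}$ is nonzero, and every term is divisible by $r'^{\mu'}$. By Lemma \ref{UC}(2), $U$ vanishes to order $\mu'_j$ along $\{r'_j=0\}$. So $U/x'^{\mu'}$ is smooth, and it is not identically zero on $\{r'=0\}$. Its restriction to the face $\widetilde W_{\{1,\dots,k'\}}$ is thus a nonzero solution of \eqref{ineq}. By Lemma \ref{UC}(1) it is not flat at any interior point of that face. Take $m=\prod_{j\le k'}(x'_j)^{\mu'_j/e}$.
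\end{proof}

\subsection*{Weighted coordinates}
Let $\cR$ be a finite set of pairs $(v,w)\in\cE\times\Q_{>0}$. We give $v$ and $\bar v$ the weight $w$. Let $F^c\subset\cE$ be the ideal generated by the products of these functions whose total weight is at least $c$. Thus $F^c=\cE$ for $c\le0$, and $F^bF^c\subset F^{b+c}$.

We shall group some of the non-polar coordinates into complex coordinates $y_1,\dots,y_l$, and keep the letter $s$ for the others. Let $\cV_j$ be the module of logarithmic fields that annihilate $y_i$ and $\bar y_i$ for all $i<j$.

\begin{Lemma}\label{prep}
Let $u$ be a CR system vanishing on $T$. After shrinking $W$, there are coordinates $(x,y_1,\dots,y_l,s)$ with $l\ge0$, rational numbers $\omega_1\ge\dots\ge\omega_l>0$, and a finite set $\cR$ containing all $(u_\alpha,1)$ and all $(y_i,\omega_i)$, with the following properties.
\begin{enumerate}
\item[(i)] For $(v,w)\in\cR$ we have $v|_T=0$ and $\db v\in F^w\Omega$.
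\item[(ii)] $\cV_jF^c\subset F^{c-\omega_j}$ for all $j\le l$ and all $c$.
\item[(iii)] Each pair in $\cR$ arises from some $(u_\alpha,1)$ by steps, within $\cR$, of the form $(v,w)\mapsto(\xi v,w-\omega_j)$ with $\xi\in\cV_j$. For $(y_i,\omega_i)$, only indices $j\le i$ occur.
\item[(iv)] Each $\omega_j$ is the quotient of a positive element of $1-\sum_{i<j}\N\omega_i$ by a positive integer.
\item[(v)] For $(v,w)\in\cR$ we have $\hat v|_{y=0}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Properties (i)--(iv) hold for $l=0$ and $\cR=\{(u_\alpha,1)\}$. Suppose that they hold for some $l$ and that (v) fails. We show how to increase $l$. Since $l\le n$, this will prove the lemma.

Let $\ord v\ge1$ be the order of the series $\hat v|_{y=0}$, and put
\[
\omega=\omega_{l+1}=\max_{(v,w)\in\cR}\frac{w}{\ord v}>0 .
\]
If $\ord v$ is finite, some $s$-derivative of $v$ of that order is nonzero on $T$. When $l\ge1$, this derivative lies in $F^{w-\omega_l\ord v}$ by (ii), so $w\le\omega_l\ord v$ by (i). Hence $\omega\le\omega_l$.

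Let $D$ range over the commuting real fields $r_j\partial_{r_j},\partial_{\theta_j},\partial_{s_i}$. Let $\cR_+$ consist of the pairs $(D^\beta v,w-|\beta|\omega)$ of positive weight, where $(v,w)\in\cR$, and let $F_+$ be its filtration. For these pairs $|\beta|<\ord v$, and $v$ is admissible, so $D^\beta v$ vanishes on $T$. The Leibniz rule gives $DF_+^c\subset F_+^{c-\omega}$. Moreover,
\[
\partial_{y_i}D^\beta v=D^\beta\partial_{y_i}v\in F_+^{\,w-\omega_i-|\beta|\omega},
\]
and likewise for $\partial_{\bar y_i}$. This proves (ii) for $F_+$ and $j\le l+1$.

To complete (i), assume that $g\in F_+^b$ and $\db g\in F_+^b\Omega$. We show that $\db Dg\in F_+^{b-\omega}\Omega$. Let $z$ range over the coordinates $y_i,\bar y_i,\log r_j,\theta_j,s_i$. The Lie derivative $L_D$ preserves $\Omega$. Applying it to $\db g=\sum_z(\partial_zg)\,\db z$ gives
\[
\db Dg=L_D\db g-\sum_z(\partial_zg)\,L_D\db z .
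\]
The first term is in $F_+^{b-\omega}\Omega$. If $z$ is $y_i$ or $\bar y_i$, then $\db z\in F^{\omega_i}\Omega+\CC\,d\bar y_i$ by \eqref{conj}. So $L_D\db z\in F_+^{\omega_i-\omega}\Omega$, while $\partial_zg\in F_+^{b-\omega_i}$. For the other coordinates, $\db z\in\Omega+\sum_j\CC\,d\log\bar x_j$. So $L_D\db z\in\Omega$, while $\partial_zg\in F_+^{b-\omega}$. This proves (i) for $\cR_+$.

Choose $(v,w)$ at which the maximum $\omega$ is attained. Choose $y_{l+1}=\partial_s^\beta v$, with $|\beta|=\ord v-1$, so that some $\partial_{s_i}y_{l+1}$ is nonzero on $T$. Then $(y_{l+1},\omega)\in\cR_+$. At a point of $T$, the covectors $dy_1,\dots,dy_{l+1}$ on $\bT W$ annihilate the polar directions and are linearly independent over $\CC$. By (i) they have type $(1,0)$. Hence they remain independent when their conjugates are added. So the real and imaginary parts of $y_{l+1}$ can replace two of the $s_i$. This does not change $\cV_1,\dots,\cV_{l+1}$. Properties (iii) and (iv) hold by construction.
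\end{proof}

We call these data a \emph{preparation} of $u$, and $(\omega_1,\dots,\omega_l,0,0,\dots)$ its \emph{invariant}. We will not need to know that the invariant is independent of choices. By (iv), once $\omega_1,\dots,\omega_{j-1}$ are fixed, there is no infinite strictly increasing sequence of possible values of the $j$th entry. Since $l\le n$, we get the following claim.

\begin{Claim}\label{ACC}
On models of a fixed dimension there is no infinite sequence of invariants that increases strictly in the lexicographic order.
\end{Claim}

Fix a preparation, with $V$ a product of a polydisc in $y$ and a ball in $s$. Multiply all the weights by a common denominator $d$. From now on they are integers: $u_\alpha$ has weight $d$, and $y_i$ has weight $a_i=d\omega_i$. Let $e$ be a common multiple of all the weights. Put
\[
H=\{y=0\},\qquad U=\bigl(v^{e/w}|_H\bigr)_{(v,w)\in\cR}.
\]
The submanifold $H$ need not be almost complex, but the defect is small enough to be corrected.

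\begin{Lemma}\label{restrict}
After shrinking, $H$ carries a model structure $J_H$ for which $U$ satisfies \eqref{ineq}. If $U\equiv0$, the inclusion $H\to W$ is J-holomorphic.
\end{Lemma}

\begin{proof}
Along $H$ write $\bT W=\bT H\oplus Y$, where $Y$ is spanned by the $y$-directions, and $J=\left(\begin{smallmatrix}J_1&J_2\\J_3&J_4\end{smallmatrix}\right)$. Then
\[
J_3=\sum_i(\kappa_i\otimes\partial_{y_i}+\bar\kappa_i\otimes\partial_{\bar y_i}),\qquad
\kappa_i=-2\ii\,\db y_i|_H\in (F^{a_i}\Omega)|_H .
\]
In particular $J_3=0$ on $T$. As $-J_1^2=\Id+J_2J_3$, the endomorphism $J_H=J_1(\Id+J_2J_3)^{-1/2}$ is defined near $T$ and has square $-\Id$. It has the form $J_1+RJ_3$, with $R\colon Y\to\bT H$ smooth. For $\xi\in\bT H$ we get
\[
\db_Hg(\xi)=\db g(\xi)+\tfrac{\ii}{2}\,dg\bigl((R-\Id)J_3\xi\bigr).
\]
Taking $g=\log x_j$ and $g=s_i$, we see that $H$ is a model. The fields $(R-\Id)\partial_{y_i}$ and their conjugates extend to elements of $\cV_i$. So (i) and (ii) give $\db_Hv\in(F^w\Omega)|_H$ for $(v,w)\in\cR$. On $H$ the elements of $F^w$ are locally $O(|U|^{w/e})$, and \eqref{ineq} follows. If $U\equiv0$, then $J_3=0$.
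\end{proof}

\subsection*{Blowing up}

\begin{Lemma}\label{blow}
Let $u$ be prepared as above, and let $p_\nu\in W^\circ$ be zeros of $u$ converging to a point of $T$. Then one of the following holds.
\begin{itemize}
\item[(A)] $U\equiv0$, and almost all the $p_\nu$ lie in $H$.
\item[(B)] There is a J-holomorphic map of models $\sigma\colon W'\to W$ that restricts to a local diffeomorphism $W'^\circ\to W^\circ$, with the following properties. The $p_\nu$ lift to interior points converging to a point of the centre. We have $u\circ\sigma=t^du'$, where $t$ has no zeros in $W'^\circ$ and $u'$ is a CR system. Every preparation of $u'$ has a strictly larger invariant than the given preparation of $u$.
\end{itemize}
\end{Lemma}

\begin{proof}
Assume that (A) fails.

\emph{Step 1: the monomial.} If $U\equiv0$, put $m=0$. Otherwise apply Lemma \ref{mono} to $U$ on $H$ and to $x(p_\nu)$, and make the same substitution on $W$. We keep the notation $W,H,x,s$. Since $v=O(|m|^w)$ on $H$, we have
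\begin{equation}\label{flat}
v|_H=m^wv^\flat,\quad v^\flat\text{ smooth},\qquad \widehat{v^\flat}\neq0\text{ for some }(v,w)\in\cR .
\end{equation}
Properties (i) and (iii) survive the substitution. Expand $v$ in $y$ by Taylor's formula. By (ii), applied before the substitution, the coefficient of a monomial in $y,\bar y$ of weight $b<w$ lies in $F^{w-b}|_H$. It is therefore divisible by $m^{w-b}$. Thus, whether or not $m=0$,
\begin{equation}\label{taylor}
v\in\Bigl(m^{c}\,y^\alpha\bar y^\beta\ \Big|\ c+\sum a_i(\alpha_i+\beta_i)\ge w\Bigr)\cE .
\end{equation}

\emph{Step 2: the chart.} One of two cases holds for almost all $\nu$.

Case 1: $m\neq0$, and $|y_i|\le|m|^{a_i}$ at $p_\nu$ for all $i$. Put $t=m$ and $y_i=t^{a_i}y'_i$.

Case 2: there is an index $i_0$ for which $|y_{i_0}|^{1/a_{i_0}}$, evaluated at $p_\nu$, is the largest of the $|y_i|^{1/a_i}$ and exceeds $|m|$. Introduce a polar coordinate $t$ by $y_i=t^{a_i}y'_i$ and $y'_{i_0}=1$, and choose lifts of the $p_\nu$. If $m\neq0$, then $m=x^\mu$ with $\mu\neq0$, because $|m|<|t|\to0$. We then make a monomial substitution in $(x,t)$, using the cone $\{\ell\ge0,\ 0\le\ell_t\le\langle\mu,\ell\rangle\}$, so that $m/t$ becomes a monomial.

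In both cases $|y'_i(p_\nu)|\le1$. Centre the new coordinates at the limit of the lifted points, and shrink. This gives a smooth map $\sigma\colon W'\to W$ that is a local diffeomorphism on the interior. We pull $J$ back by it, and we omit $\sigma$ from the notation. We have $\Omega\subset\Omega'$. The function $t$ is a monomial in the polar coordinates of $W'$ times a unit, so $\bar t/t$ is smooth. So is $m/t$. By \eqref{taylor},
\[
v':=v/t^w\in\cE'\quad\text{for }(v,w)\in\cR,\qquad\text{hence}\qquad F^c\subset t^c\cE'\quad(c\in\N).
\]
Next, $\db t/t\in\Omega'$. This is clear in Case 1. In Case 2 it follows from (i), since $a_{i_0}\db t/t=t^{-a_{i_0}}\db y_{i_0}$. Consequently
\begin{equation}\label{dbv}
\db v'=t^{-w}\db v-w\,v'\,\db t/t\in\Omega' .
\end{equation}
The coordinates of $W'$ come from the $s_i$, the $y'_i$, and Laurent monomials in $(x,t)$. So $W'$ is a model. By \eqref{dbv}, each $v'$ is admissible and $u'=u/t^d$ is a CR system. It vanishes at the lifted points, hence on the centre.

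\emph{Step 3: vector fields.} For $\xi\in\cV_j$ put $\xi'=t^{a_j}\xi$. The functions $\xi't/t$ and $\xi'\bar t/\bar t$ are smooth. This is clear in Case 1. In Case 2 they vanish if $i_0<j$. If $i_0\ge j$, we use $a_{i_0}\xi't/t=t^{a_j-a_{i_0}}\xi y_{i_0}$ and the analogous formula for $\bar t$. Further,
\[
\xi'y'_i=t^{a_j-a_i}\,\xi y_i-a_iy'_i\,\xi't/t,
\]
and similarly for $\bar y'_i$. The first term vanishes for $i<j$, and $a_j\ge a_i$ for $i\ge j$. So $\xi'$ is logarithmic on $W'$, and
\begin{equation}\label{tangent}
\xi'y'_i\in y'_i\cE',\qquad\xi'\bar y'_i\in\bar y'_i\cE'\qquad(i<j).
\end{equation}
A step $(v,w)\mapsto(\xi v,w-a_j)$ of (iii) becomes
\begin{equation}\label{step}
(\xi v)'=\xi'v'+w(\xi't/t)\,v' .
\end{equation}

\emph{Step 4: the invariant increases.} Take a preparation of $u'$, with complex coordinates $z_1,z_2,\dots$, and let $(b_1,b_2,\dots)$ be $d$ times its invariant. In the formal power series ring of $W'$, give the real and imaginary parts of $z_i$ the weight $b_i$, and the other coordinates the weight $0$. Let $G^c$ be the ideal generated by the monomials of weight at least $c$. Properties (ii) and (v) of this preparation give $\hat u'_\alpha\in G^d$.

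Suppose that $(b_1,b_2,\dots)\le(a_1,\dots,a_l,0,\dots)$. We prove by induction on $i\le l$ that $b_i=a_i$, that $y'_i$ vanishes on the centre, and that we may take $z_i=\hat y'_i$ without changing $G$.

Assume this for the indices less than $i$; then $b_i\le a_i$. Let $j\le i$ and $\xi\in\cV_j$. By \eqref{tangent}, $\hat\xi'$ sends each of $z_1,\bar z_1,\dots,z_{j-1},\bar z_{j-1}$ to a multiple of itself. All the other coordinates have weight at most $b_j\le a_j$. So $\hat\xi'G^c\subset G^{c-a_j}$. Now (iii) and \eqref{step} give
\[
\hat y'_i\in G^{a_i}.
\]
In particular $y'_i$ vanishes on the centre, so that $i\neq i_0$ in Case 2. Hence $y'_1,\dots,y'_i$ are among the coordinates of $W'$ constructed in Step 2. The linear parts of the real and imaginary parts of $\hat y'_i$ are therefore independent modulo $z_1,\bar z_1,\dots,z_{i-1},\bar z_{i-1}$. They involve only coordinates of weight at least $a_i$. It follows that $b_i=a_i$, and that these two series can be exchanged for two of the remaining real coordinates of weight $a_i$. The exchange is an automorphism of a Noetherian ring that maps each ideal $G^c$ into itself, hence onto itself. This completes the induction.

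We must therefore be in Case 1, with $y'=0$ on the centre, and with $b_i=0$ for $i>l$. Using (iii) and \eqref{step} again, we get $\hat v'\in G^w$ for every $(v,w)\in\cR$. Hence $\hat v'|_{y'=0}=0$. But $\sigma$ identifies $\{y'=0\}$ with $H$ near the centre, and $v'|_{y'=0}=v^\flat$. This contradicts \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Recentre at the limit of $(p_\nu)$, and apply Lemmas \ref{prep} and \ref{blow} repeatedly. By Claim \ref{ACC}, we reach (A) after finitely many steps. Then $H$ is a model that contains the lifted points, its inclusion is J-holomorphic by Lemma \ref{restrict}, and the pullback of $u$ vanishes on it. If $l=0$ at this stage, then $u$ vanishes on an open subset of the original $W^\circ$, contrary to Lemma \ref{UC}. So $\dim H<\dim W$, and we take $W'=H$.
\end{proof}

\section{The geometry of subvarieties}\label{sec:geom}

\subsection*{Proof of Theorem \ref{geom}}
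We write $\phi\colon W\to S$ for a J-holomorphic map from a model with image in $S$.

\begin{Claim}\label{crit}
A closed set $S$ is a subvariety if and only if every convergent ultrasequence in $S$ has the form $(\phi(q_\nu))$, where $\phi\colon W\to S$ and the points $q_\nu\in W^\circ$ converge in $W$. In particular, being a subvariety is a local property.
\end{Claim}

\begin{proof}
If $S$ is a subvariety, almost all the terms lie in a single $\phi(K)$. By \ref{faces}, we can choose lifts that lie in the interior of a single face and converge in that face.

Conversely, suppose that a compact $E\subset S$ is not covered by finitely many sets $\phi(K)$. Then the sets $E\smallsetminus\phi(K)$ all belong to one ultrafilter on $E$. The identity map of $E$ is then a convergent ultrasequence that has no lift.

For locality, recentre $W$ at $\lim q_\nu$. Since $\phi$ is constant on the centre, shrinking $W$ makes $\phi(W)$ as small as we wish.
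\end{proof}

By Theorem \ref{unif} and this claim, the zero set of a CR system on an almost complex manifold $N$ is a subvariety. If the system vanishes on no open set, the same argument shows that models of dimension less than $\dim N$ suffice to cover it.

\begin{proof}[Proof of Theorem \ref{geom}(1)]
Closed submanifolds, locally finite unions, products and proper images are immediate from Definition \ref{subv}.

Let $S$ be a subvariety and $Y$ a closed almost complex submanifold. Lift a convergent ultrasequence in $S\cap Y$ through some $\phi\colon W\to S$ with small image. By Claim \ref{systems}, $\phi^{-1}(Y)$ is the zero set of a CR system on $W$. Either this system is zero, or Theorem \ref{unif} applies to it. In both cases the ultrasequence lifts to a model that maps into $S\cap Y$. So $S\cap Y$ is a subvariety.

Finally, $S\cap S'$ is a proper image of the intersection of $S\times S'$ with the diagonal. For a J-holomorphic map $f$ on $X$, the set $f^{-1}(S')$ is a proper image of the intersection of $X\times S'$ with the graph of $f$.
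\end{proof}

\begin{Claim}\label{strat}
Let $S\subset X$ be a subvariety and $f\colon X\to Y$ a J-holomorphic map. Then $S$ is a countable union of almost complex submanifolds on each of which $f$ has constant rank.
\end{Claim}

\begin{proof}
By \ref{faces}, $S$ is a countable union of sets $g(N)$, with $N$ a connected almost complex manifold and $g$ J-holomorphic. We prove the assertion for such sets by induction on $\dim N$. Where both $g$ and $f\circ g$ attain their maximal ranks, we use the constant rank theorem. The set where one of them does not is locally the zero set of a CR system, by Claim \ref{systems}. This system vanishes on no open set, by Lemma \ref{UC} and the connectedness of $N$. So its zero set is a countable union of images of manifolds of smaller dimension.
\end{proof}

It follows that $\dim S$ is half the Hausdorff dimension of $S$, and that $\dim$ is additive on products of subvarieties. Applying the claim to the subvariety where $f$ has rank less than $d$, we also get
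\begin{equation}\label{sard}
\dim f(\{\operatorname{rank}df<d\})<d .
\end{equation}

\begin{Lemma}\label{reg}
Let $S$ be a subvariety with $\dim S\le d$. Let $S^{(d)}$ be the set of points of $S$ near which $S$ is an almost complex submanifold of dimension $d$. Then $\dim(S\smallsetminus S^{(d)})<d$.
\end{Lemma}

\begin{proof}
Choose countably many $\phi_i\colon W_i\to S$ and compact $K_i\subset W_i$, such that each compact subset of $S$ is covered by finitely many $\phi_i(K_i)$. Each $\phi_i$ has real rank at most $2d$ on the interior, hence everywhere.

Call $q\in W_i$ \emph{good} if the restriction of $\phi_i$ to $\{r_j=0\text{ whenever }r_j(q)=0\}$ has real rank $2d$ at $q$. Near a good point, $2d$ real components of $\phi_i$, together with those $r_j$, are part of a coordinate system. By the bound on the rank, $\phi_i$ depends only on these $2d$ components. So it maps a neighbourhood of $q$ onto an almost complex submanifold of dimension $d$, which we call a \emph{sheet}. Cover the good points by countably many such neighbourhoods.

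Let $B_1$ be the union of the images of the points that are not good. Then $\dim B_1<d$, by \eqref{sard} applied to the interiors of the faces. Let $B_2$ be the set of points at which two of the chosen sheets meet and have different germs. Near such a point, the intersection of the two sheets is the zero set of a nonzero CR system on one of them. So $\dim B_2<d$.

Let $p\in S\smallsetminus(B_1\cup B_2)$. Finitely many $\phi_i(K_i)$ cover a neighbourhood of $p$ in $S$, and the compact sets $K_i\cap\phi_i^{-1}(p)$ consist of good points. Hence, near $p$, the set $S$ is a finite union of sheets through $p$. Their germs coincide, so $p\in S^{(d)}$.
\end{proof}

Recall that a closed set of real Hausdorff codimension at least two does not disconnect a manifold.

\begin{Claim}\label{ident}
A proper subvariety $S$ of a connected almost complex manifold $N$ has $\dim S<\dim N$.
\end{Claim}

\begin{proof}
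By Lemma \ref{reg} with $d=\dim N$, the topological boundary of $S$ does not disconnect $N$. Since $S\neq N$, the interior of $S$ is empty, and the lemma gives $\dim S<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(2)]
Let $d=\dim S$, and consider $\phi\colon W\to S$. If the maximal rank of $\phi$ is less than $d$, then $\dim\phi(W)<d$. If it equals $d$, consider the open set of points of $W^\circ$ that have rank $d$ and map to $S^{(d)}$. Its complement in $W^\circ$ has real codimension at least two, by Claim \ref{ident}, Lemma \ref{reg} and the constant rank theorem. So this set is connected and dense. It maps into a single connected component $C$ of $S^{(d)}$, and $\phi(W)\subset\overline C$. We then say that $\phi$ belongs to $C$.

Cover a relatively compact open subset $O$ of $S$ by finitely many $\phi_i(K_i)$. A component $C$ is open in $S$, so it misses the images of the maps that belong to other components. Hence the sets $\phi_i(K_i)$ with $\phi_i$ belonging to $C$ cover a dense subset of $C\cap O$. Being compact, they cover $\overline C\cap O$. Thus each $\overline C$ is a subvariety, and these sets form a locally finite family. They are prime by Lemma \ref{reg}.

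Let $S_1$ be their union, and let $S_2$ be the closure of $S\smallsetminus S_1$. If $\phi(W)\not\subset S_1$, then $\phi^{-1}(S_1)$ is nowhere dense by Claim \ref{ident}, so $\phi(W)\subset S_2$. The sets $\phi_i(K_i)$ for maps of this kind cover $O\smallsetminus S_1$, hence $O\cap S_2$. So $S_2$ is a subvariety. It misses $S^{(d)}$, so $\dim S_2<d$, and we conclude by induction.

Now let $S=\overline C$ be prime and let $S'\subsetneq S$ be a subvariety. Then $S'\cap C$ is a proper subvariety of $C$. Claim \ref{ident} gives $\dim S'<\dim S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(3)]
Shiffman's theorem \cite{Shiffman} says that if $E$ is a closed subset of a complex manifold with zero $(2d-1)$-dimensional Hausdorff measure, then the closure of an analytic subset of pure dimension $d$ of its complement is analytic. Applied to $E=\overline C\smallsetminus C$, it shows that prime subvarieties are analytic. By (2), all subvarieties are. Conversely, by resolution of singularities \cite{Hironaka}, \cite{BM97}, an analytic set is locally a proper holomorphic image of a complex manifold.
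\end{proof}

Corollary \ref{diag} follows from parts (1) and (3).

\subsection*{Dimensions of fibres and of intersections}

\begin{Lemma}\label{limit}
Let $S_1,S_2,\dots$ be pure subvarieties of $X$ of dimension $d$. Let $L$ be the set of all subsequential limits of sequences $p_\nu\in S_\nu$. If $L\neq\emptyset$, then $\dim L\ge d$.
\end{Lemma}

\begin{proof}
Assume that $d\ge1$. Fix a Hermitian metric, and work in a relatively compact open set that meets $L$. Write $\Tr_{2d}$ for the sum of the $2d$ smallest eigenvalues. Following \cite{White}, we call a closed set $E$ a \emph{$(2d,h)$-set} if
\begin{equation}\label{max}
\Tr_{2d}\nabla^2\psi(p)\le h\,|\nabla\psi(p)|
\end{equation}
whenever $\psi$ is $C^2$ near $p$ and $\psi|_E$ has a local maximum at $p$. It suffices to test strict maxima, since we may subtract $\dist(\cdot,p)^4$.

We first show that every pure $S=\overline C$ of dimension $d$ is a $(2d,h)$-set, with $h$ independent of $S$. The second fundamental form of $C$ satisfies
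\[
\mathrm{II}(\xi,J\eta)=J\,\mathrm{II}(\xi,\eta)+((\nabla_\xi J)\eta)^\perp .
\]
So the mean curvature of $C$ is bounded by a constant $h$ that depends only on $d$ and $\nabla J$. At a local maximum on $C$ we have $\Delta_C\psi\le0$, which gives \eqref{max}.

Let $B\subset S\smallsetminus C$ be the closure of the set of points at which the condition fails, and suppose that $B\neq\emptyset$. By Baire's theorem there is a point $p$ at which it fails, say for a strict maximum of $\psi$, and near which $B$ lies in a submanifold $N$ of real dimension at most $2d-2$. Put $\rho=\dist(\cdot,N)$ and $\chi=g(\rho)$, where $g'(\rho)=e^{\Lambda\rho}/\rho$. Then $\chi=-\infty$ on $N$. Off $N$, the Hessian of $\chi$ has one eigenvalue $g''$ and $\dim_\R N$ eigenvalues $O(g')$, and the others equal $g'/\rho+O(g')$. So, for $\Lambda$ large and then $\rho$ small,
\[
\Tr_{2d}\nabla^2\chi\ge g''+g'/\rho-O(g')=(\Lambda-O(1))\,g'\ge h|\nabla\chi| .
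\]
Since $S\smallsetminus N$ is dense in $S$, the function $\psi+\varepsilon\chi$ has local maxima on $S$ at points $p_\varepsilon\notin N$ that tend to $p$ as $\varepsilon\to0$. At these points \eqref{max} holds for $\psi+\varepsilon\chi$. As $\Tr_{2d}$ is superadditive, it holds there for $\psi$ too. Letting $\varepsilon\to0$, we get a contradiction.

Next, $L$ is a $(2d,h)$-set. Indeed, a strict local maximum of $\psi|_L$ is a limit of local maxima of $\psi|_{S_\nu}$ along a subsequence.

Suppose that $\dim L<d$. By Baire's theorem, near some $p\in L$ the set $L$ lies in a submanifold $N$ of real dimension less than $2d$. Then $\psi=\dist(\cdot,N)^2$ violates \eqref{max} at $p$.
\end{proof}

\begin{Claim}\label{fibres}
Let $S\subset X$ be a compact subvariety and $f\colon X\to Y$ a J-holomorphic map. Put $S_a=S\cap f^{-1}(a)$.
\begin{enumerate}
\item If $S$ is prime, then $\min_{a\in f(S)}\dim S_a=\dim S-\dim f(S)$.
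\item For each $k$, the set $\{a\in f(S)\mid\dim S_a\ge k\}$ is a compact subvariety.
\end{enumerate}
\end{Claim}

\begin{proof}
(1) Let $d=\dim S$ and $e=\dim f(S)$. On the submanifolds of Claim \ref{strat}, $f$ has rank at most $e$. The images of those of smaller rank do not cover $f(S)$. For $a\in f(S)$ outside these images, $\dim S_a\le d-e$.

Write $S=\overline C$. The points near which $f|_C$ has constant rank are dense in $S$, and the fibres through them have dimension at least $d-e$. So every $a\in f(S)$ is a limit of points $a_\nu$ such that $S_{a_\nu}$ contains a prime subvariety of dimension at least $d-e$. We may assume that these prime subvarieties all have the same dimension. Their set of limits lies in $S_a$, and it is nonempty because $S$ is compact. Lemma \ref{limit} gives $\dim S_a\ge d-e$.

(2) Fix $q>\dim Y$. The $q$-fold fibre product of $S$ over $Y$ is a compact subvariety of $X^q$, and its fibre over $a$ has dimension $q\dim S_a$. Write it as a finite union of prime subvarieties $P$. If $\dim S_a\ge k$, then $a$ lies in the image of some $P$ with $\dim P\ge qk$. Conversely, if $a$ lies in the image of such a $P$, then (1) gives
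\[
q\dim S_a\ge qk-\dim Y>q(k-1).
\]
So the set in question is the union of the images of these $P$.
\end{proof}

\begin{Claim}\label{inter}
Let $S_1,S_2$ be pure subvarieties of $X$, and let $O$ be an open set meeting $S_1\cap S_2$. Then
\[
\dim(S_1\cap S_2\cap O)\ge\dim S_1+\dim S_2-\dim X .
\]
\end{Claim}

\begin{proof}
Let $n=\dim X$. Shrink $O$ about a point $p\in S_1\cap S_2$, so that the diagonal of $O^2$ is the zero set of a CR system $u\colon O^2\to\CC^n$. We may take $A$ and $B$ in \eqref{CR} to be of type $(0,1)$. Let $w$ be the coordinate on $\CC^n$. Give $O^2\times\CC^n$ the almost complex structure whose $(1,0)$-forms are spanned by those of $O^2$ and by the components of $dw-Aw-B\bar w$.

For $\nu\in\N$, the map $z\mapsto(z,\nu u(z))$ is a closed J-holomorphic embedding. The images of $(S_1\times S_2)\cap O^2$ under these maps are pure of dimension $\dim S_1+\dim S_2$, and they all contain $(p,p,0)$. Their set of limits lies in
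\[
\{(q,q)\mid q\in S_1\cap S_2\cap O\}\times\CC^n .
\]
Now apply Lemma \ref{limit}.
\end{proof}

\section{Zariski-type structures}\label{sec:zar}

We use the axioms of \cite{Zilber} in the form given in \cite{Kessler}. They concern a collection of subsets of the powers $X^n$, called \emph{Z-closed}, and a dimension function on it. Below, $C$, $C_1$, $C_2$ are Z-closed and $\pr\colon X^n\to X^m$ is any coordinate projection.
\begin{itemize}
\item (L) The set $X$, its points and the diagonals are Z-closed. So are finite unions, intersections and products of Z-closed sets.
\item (P) Images and preimages of Z-closed sets under $\pr$ are Z-closed.
\item (DCC) Descending chains of Z-closed sets stabilize.
\item (DP), (DU) Points have dimension $0$, and $\dim(C_1\cup C_2)$ is the larger of $\dim C_1$ and $\dim C_2$.
\item (DI) If $C$ is irreducible and $C_1\subsetneq C$, then $\dim C_1<\dim C$.
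\item (FC) For each $k\in\N$, the set $\{a\mid\dim(C\cap\pr^{-1}(a))>k\}$ is a Boolean combination of Z-closed sets.
\item (ADF) If $C$ is irreducible, then
\[
\dim C=\dim\pr(C)+\min_{a\in\pr(C)}\dim(C\cap\pr^{-1}(a)).
\]
\end{itemize}
The two additional properties are these.
\begin{itemize}
\item (EU) A countable cover of $C$ by Z-closed subsets has a finite subcover.
\item (PS) If $C_1,C_2\subset X^n$ are irreducible, then each irreducible component of $C_1\cap C_2$ has dimension at least $\dim C_1+\dim C_2-\dim X^n$.
\end{itemize}

\subsection*{Proof of Theorem \ref{main}}
In both cases, $\cH$ consists of compact subvarieties and contains the points. It is closed under finite unions, products and coordinate projections.

\begin{Claim}\label{hered}
A subvariety of a member of $\cH$ belongs to $\cH$.
\end{Claim}

\begin{proof}
Only case (a) needs proof. Let $S\subset f(M)$ be a subvariety, where $M$ is a compact complex manifold. By Theorem \ref{geom}, $f^{-1}(S)$ is analytic. By \cite{Hironaka}, \cite{BM97}, it is the holomorphic image of a compact complex manifold. Composing with $f$ exhibits $S$ as a holomorphic shadow.
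\end{proof}

\begin{Claim}
The axioms (L) and (P) hold.
\end{Claim}

\begin{proof}
The set $X$, points and diagonals are basic. So are products and projections of basic sets.

Consider two basic sets, with data $(I,S,\sim)$ and $(I',S',\sim')$. Take the equivalence relation on $\{1,\dots,n\}$ generated by $\sim$ and $\sim'$, and let $I''$ be the union of the classes that meet $I\cup I'$. The intersection of the two sets is defined by equalities among the coordinates outside $I''$, and by a condition $(p_i)_{i\in I''}\in S''$. Here $S''$ is a subvariety, by Theorem \ref{geom}(1). It lies in a product of one-coordinate projections of $S$ and $S'$. By Claim \ref{hered}, $S''\in\cH$. So the intersection is basic.

Finally, $\pr^{-1}(C)$ is a projection of the intersection of $X^n\times C$ with finitely many diagonals.
\end{proof}

\begin{Claim}
The remaining axioms hold, and so do (EU) and (PS).
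\end{Claim}

\begin{proof}
Axioms (DP) and (DU) are clear. A basic set is the image of $S\times X^b$ under a closed J-holomorphic embedding, where $b$ is the number of classes of $\sim$. Since $X$ is connected, it is a prime subvariety when $S$ is. By Theorem \ref{geom}(2) and Claim \ref{hered}, each member of $\cH$ is a finite union of prime members of $\cH$. So every Z-closed set is a finite union of basic sets with $S$ prime, and every irreducible Z-closed set is a basic set of this kind.

Theorem \ref{geom}(2) now gives (DI), and (DCC) follows by induction on the dimension. A prime set is not a countable union of sets of smaller dimension, which gives (EU). For (PS), apply Claim \ref{inter} in $X^n$, with an open set that meets the given component and misses the others.

On a basic set, $\pr$ takes the form
\[
f\times\pi\colon S\times X^b\to f(S)\times X^{b'},
\]
where $f$ is a coordinate projection and $\pi$ forgets $b-b'$ factors. The fibres are the sets $S_a\times X^{b-b'}$. So (ADF) follows from Claim \ref{fibres}(1). By Claims \ref{fibres}(2) and \ref{hered}, the set in (FC) is basic when $C$ is basic. For a general $C$ it is a finite union of such sets, hence even Z-closed.
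\end{proof}

This proves Theorem \ref{main}. \qed

\subsection*{Consequences and remarks}
A Zariski-type structure eliminates quantifiers, and it has finite Morley rank if it satisfies (EU) \cite[Section 3.2]{Zilber}. This gives the following corollary.

\begin{Corollary}
Both structures of Theorem \ref{main} eliminate quantifiers and have finite Morley rank. In particular, this holds for every compact connected almost complex manifold $X$, in the language with a predicate for each subvariety of each $X^n$.
\end{Corollary}

\begin{Remark}
By Corollary \ref{diag}, every $J$ has the pulling back diagonals property. It can therefore be deleted from the hypotheses of the statements in \cite{Kessler} that assume it.
\end{Remark}

\begin{Remark}
The collection in case (b) can be strictly larger than that in case (a). A compact $X$ with non-integrable $J$ is a subvariety of itself. It is not a holomorphic shadow, since a surjection from a complex manifold would force the Nijenhuis tensor to vanish at the regular values, which are dense.

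Connectedness is needed for our choice of dimension. The manifold $X=\CC\mathbb P^1\sqcup\CC$ is irreducible in both structures, and its Z-closed subset $\CC\mathbb P^1$ violates (DI).
\end{Remark}

\begin{Remark}
Two related questions are not settled here. In \cite{Zhang1}, \cite{Zhang2}, an irreducible subvariety is required to be the image of a compact smooth almost complex manifold under a somewhere immersed map. Our parametrizations are local and have corners, and we do not claim that such a global parametrization exists. Also, Corollary \ref{diag} answers Problem A(1) of \cite{GR} only for systems with smooth coefficients, since Lemma \ref{prep} differentiates the equation.
\end{Remark}

\end{document}
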